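\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Dil}{\operatorname{Dil}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mod}{\operatorname{Mod}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{An obstruction to convexity on Teichm\"uller space\footnote{2020 Mathematics Subject Classification Primary: 32G15; Secondary: 30F60, 30C75, 53B05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convexity of extremal length and of the Teichm\"uller distance is studied for arbitrary affine connections on a Teichm\"uller space of complex dimension at least two. For every connection on every open set, the extremal length of some simple closed curve is larger at the midpoint of a geodesic segment than at both ends. This answers a question of Fortier Bourque, Mart\'inez-Granado and Vargas Pallete. In addition, all sufficiently small Teichm\"uller balls about a given point fail to be convex. The obstruction is a trace identity for Schiffer variations. In dimension one extremal length is shown to be Weil-Petersson convex.
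\end{abstract}

\section{Introduction}

Let $\T$ be the Teichm\"uller space of surfaces of genus $g$ with $n$ punctures, of complex dimension $m=3g-3+n$. A simple closed curve defines two length functions on $\T$, its hyperbolic length and its extremal length. Hyperbolic length is convex along Weil-Petersson (WP) geodesics \cite{Wlp}. Fortier Bourque, Mart\'inez-Granado and Vargas Pallete asked whether there is any connection on $\T$ for which the extremal length functions are {\em convexoidal} \cite[Sec.~7]{FMV}. This property, due to Bavard \cite{Bav}, is a weak form of convexity along geodesics that is insensitive to reparametrization. We show for $m\ge2$ that there is no such connection, even on an arbitrarily small open set. The underlying result concerns the Teichm\"uller distance. Given a connection and a point $X$, we find a geodesic and a Teichm\"uller ray through $X$ such that the distance from any other point of the ray has a strict local maximum at $X$ along the geodesic.

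The question comes from the study of systoles. Convexity of length solves the Nielsen realization problem \cite{Ker83,Wlp}, and convexity for some connection is the hypothesis under which Bavard and Akrout describe the local maxima and the Morse theory of an infimum of length functions \cite{Bav,Akr}. For extremal length the convexity known to hold is complex analytic: the functions are plurisubharmonic and even log-plurisubharmonic \cite{LS,Miy}. The situation is similar for the energy of the harmonic map to a fixed hyperbolic surface, considered as a function of the domain. This function is plurisubharmonic \cite{Tro} and is convex at its critical points \cite{KWZ}.

There are several earlier negative results. Lenzhen and Rafi showed that extremal length need not be convex along Teichm\"uller geodesics \cite{LR}. Fortier Bourque and Rafi found local maxima along such geodesics, and hence non convex balls \cite{FR}. Their results concern the geodesics of one Finsler metric, and are independent of ours. The work closest to the present paper is that of Sagman \cite{Sag}. For closed surfaces he proved that for every Riemannian metric, and for the Teichm\"uller and Thurston metrics, some extremal length function is not convex. His argument uses the unstable minimal surfaces of Markovi\'c, Sagman and Smillie \cite{MSS}. A convexoidal function need not be convex, so failure of convexity does not decide the question of \cite{FMV}. Finally, Markovi\'c proved Siu's conjecture that the Teichm\"uller space of a closed surface is not biholomorphic to a convex domain \cite{Mar}. Convexity at boundary points of bounded realizations is studied in \cite{GS,LPW,Loc}.

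Our obstruction applies to sublevel sets, and it is present at every point, at every scale and for every surface with $m\ge2$. The main result is Theorem \ref{main}, and the question of \cite{FMV} is answered in Theorem \ref{ext}. For a connection invariant under the mapping class group, such as the WP connection, {\em every} extremal length function has a non convex sublevel set. For closed surfaces the same holds for the energy with any fixed target. Small balls of a Riemannian distance are convex for every connection. In contrast, Theorem \ref{balls} states that for every connection all small Teichm\"uller balls about a given point are non convex. For the WP connection this holds for all radii outside a discrete set. It follows that the Teichm\"uller metric is nowhere locally $C^2$-isometric to the Kobayashi metric of a convex domain, which also gives a new proof of Siu's conjecture. The restriction on dimension is necessary: Theorem \ref{dimone} shows that extremal length is WP convex for $m=1$.

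The proof compares geodesics with curves in $\T$ obtained by moving one point of a flat surface. The point is either a double zero of a quadratic differential $q$ or a puncture at which $q$ is regular. To second order such a move does not increase the distance to the points on the ray of $q$. Convexity of balls therefore forces the covariant acceleration of the curve to be annihilated by $q$. We show that these conditions are incompatible. A general pencil of quadratic differentials has finitely many members with a point of the above kind. The corresponding accelerations, suitably normalized, are the diagonal entries of a projection of rank $m$, and so they cannot all vanish.

Section \ref{basics} collects the facts that we quote. The curves obtained by moving a point are introduced in Section \ref{shift}, where the distance estimate is proved. Section \ref{trace} contains the trace identity. Dimension one is treated in Section \ref{one}, and the main results are proved in Section \ref{noncon}.

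\section{Distance, extremal length and connections}
\label{basics}

General references for this section are \cite{Gar,Hub}. We assume $2g-2+n>0$. A point of $\T$ is a marked compact Riemann surface $X$ with a set $P$ of $n$ punctures. Let $L$ be the line bundle $K^2(P)$, where $K$ is the canonical bundle of $X$. Its sections form the $m$-dimensional space $Q(X)$ of quadratic differentials with at most simple poles at $P$. The map $\Pi:\mu\mapsto X^\mu$ from Beltrami coefficients on $X$ to $\T$ is a holomorphic submersion, and the pairing $(\mu,q)=\int_X\mu q$ identifies $Q(X)$ with the holomorphic cotangent space. We identify real tangent vectors with holomorphic tangent vectors in the usual way. A holomorphic $1$-form on an open subset of $\T$ is a holomorphic section of $L$ over the corresponding part of the universal curve. Every holomorphic family of marked punctured surfaces is induced from the universal curve.

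The Teichm\"uller distance $d$ is half the logarithm of the least dilatation of a quasiconformal map respecting the markings. Let $q\in Q(X)$ have unit norm $\int_X|q|=1$. The {\em flat coordinates} of $q$ are the local functions $w=x+iy$ with $q=dw^2$. Composing them with $(x,y)\mapsto(e^Rx,e^{-R}y)$, $R\ge0$, gives a surface at distance $R$ from $X$. These surfaces form the {\em ray of $q$}. The first variation of distance is due to Earle \cite{Ear}.

\begin{theorem}
\label{earle}
For $Y\ne X$ on the ray of $q$, the function $d(\cdot,Y)$ is $C^1$ near $X$, and its differential at $X$ is $v\mapsto-\Re(v,q)$.
\end{theorem}

Let $\MF$ be the space of nonzero measured foliations and $\PMF$ its projectivization. Simple closed curves are dense in $\PMF$, and every orbit of the mapping class group $\Mod$ in $\PMF$ is dense \cite{FLP}. We use the following properties of extremal length \cite{Ker80}.

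\begin{theorem}
\label{kerck}
The extremal length $\Ext_F(X)$ is positive and continuous on $\MF\times\T$ and is homogeneous of degree two in $F$. It satisfies
\[
e^{2d(Z,Y)}=\sup_{F\in\MF}\frac{\Ext_F(Z)}{\Ext_F(Y)}.
\]
If $F$ is the vertical foliation of $q\in Q(X)$ and $Y$ is on the ray of $q$, then $\Ext_F(Y)=e^{-2d(X,Y)}\Ext_F(X)$.
\end{theorem}

By a {\em connection} we mean an affine connection with continuous Christoffel symbols on the real tangent bundle of an open subset of $\T$. No compatibility with the complex structure or with a metric is assumed. In local coordinates the covariant acceleration of a path $p$ is $p''+\Gamma(p')$, where $\Gamma$ is a vector valued real quadratic form depending on the point. Every vector is tangent to a $C^2$ geodesic. If a $C^2$ path $p$ has covariant acceleration $a$ at $r=0$ and $c$ is a geodesic with the same initial point and velocity, then in coordinates
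\begin{equation}
\label{taylor}
p(r)-c(r)=\tfrac12r^2a+o(r^2).
\end{equation}

\begin{definition}
A function has a peak on a geodesic segment if its value at the midpoint exceeds its values at both endpoints. An open set $B$ is concave at a boundary point $X$ if there is a geodesic $c$ with $c(0)=X$ and $c(r)\in B$ for all small $r\neq0$.
\end{definition}

\noindent A function with a peak has a non convex sublevel set. It is not convex after any reparametrization of the segment or any increasing change of values, and it is not convexoidal. A set that is concave at a boundary point is not convex, even locally.

\section{Shifting branch points and punctures}
\label{shift}

We define holomorphic curves in $\T$ by moving a single point. For an ordinary point this is Schiffer's interior variation, and for a puncture it is the point shift of \cite{Str}. We compute the tangent vectors of the curves and then estimate the Teichm\"uller distance along them.

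Let $s$ be a point of $X$. Put $e=1$ if $s\in P$ and $e=2$ if $s\notin P$. A {\em shift coordinate} at $s$ is a holomorphic function $w$ vanishing at $s$ to order exactly $e$. Write $w=z^e$ for a local coordinate $z$. Choose a small disc $D$ about $s$, whose closure contains no puncture other than possibly $s$, such that $w$ maps $D$ properly onto $\Delta=\{|w|<\rho\}$. Let $h$ be a quasiconformal homeomorphism of $\Delta$ that is the identity near $\partial\Delta$. Give $D$ the complex structure for which $h\circ w$ is holomorphic, and leave the complex structure outside $D$ unchanged.

The resulting point of $\T$ depends only on $t=h(0)$. Indeed if $h'(0)=h(0)$ for a second such map $h'$, then $h^{-1}\circ h'$ lifts to a homeomorphism of $D$ that fixes $s$ and is the identity near $\partial D$. The lift is conformal for the two structures, and by the Alexander trick it is isotopic to the identity relative to $s$ and $\partial D$. We write $X_t$ for the point and call $t\mapsto X_t$ the {\em shift family} of $w$. The same argument shows that for small $t$ the family does not depend on the size or shape of the disc.

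Fix a smooth radial function $\chi$ with compact support in $\Delta$ and equal to $1$ on $\{|w|\le\rho/2\}$. For small $t$ the standard representative of $X_t$ is given by $h_t(w)=w+t\chi(w)$. Its complex structure near $s$ is that of $X$. These representatives form a holomorphic family, for which $(t,z)$ are holomorphic coordinates near $s$.

\begin{lemma}
\label{tangent}
The map $t\mapsto X_t$ is holomorphic, and for $\psi\in Q(X_t)$
\[
\Bigl(\frac{dX_t}{dt},\psi\Bigr)=-\pi\Res_s\frac{\psi}{dw}.
\]
In particular $dX_t/dt$ is a nonzero multiple of the functional that evaluates sections of $L$ at $s$.
\end{lemma}

\begin{proof}
The Beltrami coefficient $t\chi_{\bar w}/(1+t\chi_w)$ of $h_t$ is holomorphic in $t$. Let $w_t=h_t\circ w$, a holomorphic function on $D\subset X_t$. Since $w_{t+t'}=w_t+t'\chi$, the derivative of the family at $t$ is represented by $\bar\partial\xi$ for the vector field $\xi=\chi\,\partial/\partial w_t$ on $D-\{s\}$. Near $s$ we have $\xi=\partial/\partial w$, and Stokes' theorem gives the formula. If $e=1$ then $\psi$ has at most a simple pole and $dw$ does not vanish. If $e=2$ then $\psi$ is holomorphic at $s$ and $dw$ has a simple zero. In both cases the residue is a fixed nonzero multiple of the value of $\psi$ at $s$ as a section of $L$.
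\end{proof}

Certain quadratic differentials provide their own shift coordinates.

\begin{definition}
A point $s$ is a free point of $q\in Q(X)$ if either $s\notin P$ and $q$ has a zero of order exactly two at $s$, or $s\in P$ and $q$ is holomorphic and nonzero at $s$.
\end{definition}

\noindent At a free point the integral $w=\int_s\sqrt q$ is single valued and is a shift coordinate. We call its shift family the {\em flat shift family} of $(q,s)$. It is determined up to the sign of $t$. The next estimate reflects the fact that a point has zero capacity. Logarithmic terms of related origin occur in the analysis of the Teichm\"uller distance by Rees \cite{Rees}.

\begin{lemma}
\label{flat}
Let $s$ be a free point of a unit norm differential $q\in Q(X)$, with flat shift family $X_t$. For $Y\neq X$ on the ray of $q$,
\[
d(X_t,Y)\le d(X,Y)+O\Bigl(\frac{|t|^2}{\log(1/|t|)}\Bigr)\qquad\mbox{as }t\to0.
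\]
\end{lemma}

\begin{proof}
Let $R=d(X,Y)>0$ and $A(x,y)=(e^Rx,e^{-R}y)$. Suppose that $G$ is a bi-Lipschitz homeomorphism of $\Delta$, equal to the identity near $\partial\Delta$, with $G(t)=0$. Represent $X_t$ using $h=G^{-1}$. The identity of the underlying surface, as a map from $X_t$ to $Y$, has dilatation $e^{2R}$ outside $D$. On $D$ it is given in local coordinates by $A\circ G$. It suffices to construct $G$ with
\begin{equation}
\label{goal}
\log\Dil(A\circ G)\le2R+O\bigl(|t|^2/\log(1/|t|)\bigr).
\end{equation}

The singular values of $A$ are distinct, so dilatation is a smooth function of a matrix near $A$. There is a constant $C$, depending on $R$, such that for all small matrices $M$
\[
\log\Dil\bigl(A(I+M)\bigr)\le2R+M_{11}-M_{22}+C|M|^2.
\]
We take $G=\mathrm{id}+\overline V$, where $V=(V^1,V^2)$ is a Lipschitz vector field with compact support in $\Delta$ and $\overline V=(V^1,-V^2)$. If $|DV|$ is uniformly small, then $G$ is a bi-Lipschitz homeomorphism of $\Delta$, and almost everywhere
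\begin{equation}
\label{dil}
\log\Dil(A\circ G)\le2R+\dvg V+C|DV|^2.
\end{equation}
Put $\varepsilon=|t|$, $r=|w|$, $\Lambda=\log(\rho/2\varepsilon)$, and write $-\bar t=b_1+ib_2$. We assume $\Lambda\ge1$. We will arrange that $V=(b_1,b_2)$ for $r\le\varepsilon$, which gives $G(t)=0$. The field is a sum $V=V_0+V_1$.

The field $V_0$ is divergence free and performs the shift. Fix a smooth function $\eta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set
\[
H=(b_1y-b_2x)\,\eta\Bigl(\frac{\log(r/\varepsilon)}{\Lambda}\Bigr),\qquad V_0=(H_y,-H_x).
\]
Then $V_0=(b_1,b_2)$ for $r\le\varepsilon$ and $V_0=0$ for $r\ge\rho/2$. The first and second $r$-derivatives of the cutoff factor are $O(1/r\Lambda)$ and $O(1/r^2\Lambda)$. Hence for $\varepsilon\le r\le\rho/2$
\[
|DV_0|\le C_0\frac{\varepsilon}{r\Lambda}
\]
with an absolute constant $C_0$.

The field $V_1$ compensates for the quadratic term in (\ref{dil}). With $B=4CC_0^2$, set $V_1=0$ for $r\le\varepsilon$ and
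\[
V_1=-\chi\,\frac{B\varepsilon^2}{\Lambda^2}\,\log\frac r\varepsilon\ \frac{(x,y)}{r^2}\qquad\mbox{for }r\ge\varepsilon.
\]
For $\varepsilon<r<\rho/2$ we have $\dvg V_1=-B\varepsilon^2/(r\Lambda)^2$, and with an absolute constant $C_1$
\[
|DV_1|\le C_1B\,\frac{\varepsilon^2\bigl(1+\log(r/\varepsilon)\bigr)}{r^2\Lambda^2}\le\frac{C_1B}{\Lambda}\cdot\frac{\varepsilon}{r\Lambda}.
\]
For small $t$ it follows that $|DV|\le2C_0\varepsilon/(r\Lambda)\le2C_0/\Lambda$ on this annulus, and there $\dvg V+C|DV|^2\le0$. For $r<\varepsilon$ we have $DV=0$. For $r>\rho/2$ we have $V=V_1$ and $|DV|=O(\varepsilon^2/\Lambda)$. Thus $|DV|$ is uniformly small, and (\ref{dil}) gives (\ref{goal}).
\end{proof}

\section{A trace identity for pencils of differentials}
\label{trace}

We show that in any holomorphic coordinates some shift family at a free point of some $q$ has an acceleration that is not annihilated by $q$. Throughout the section $m\ge2$, and a point $X\in\T$ is fixed.

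Call a pair $q_1,q_2\in Q(X)$ {\em generic} if the following hold.
\begin{enumerate}
\item The differentials are independent and have no common zero as sections of $L$.
\item The critical points of $\varphi=q_1/q_2:X\to\widehat\C$ are simple and are not punctures.
\item The function $\varphi$ is finite on the set $S$ consisting of the critical points and the punctures.
\end{enumerate}

\begin{lemma}
\label{pencil}
Generic pairs exist.
\end{lemma}

\begin{proof}
The third condition can be arranged by a change of basis, so we consider the first two. For $(g,n)=(0,5)$ the bundle $L$ has degree one, and any basis of $Q(X)$ will do. For $(g,n)=(1,2)$ we have $L\cong\mathcal O(P)$, and any basis gives a two-sheeted covering with the two punctures forming a fiber. For $(g,n)=(2,0)$ let $x:X\to\widehat\C$ be the hyperelliptic covering. Every degree two rational function of $x$ is a quotient of two elements of $Q(X)$ without a common zero. We choose the rational function so that its critical points are not branch values of $x$.

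In the remaining cases $m\ge3$ and $\deg L=4g-4+n\ge2g+1$. The bundle $L$ embeds $X$ in $\mathbb P^{m-1}$ as a curve which is not a line, and which therefore has finitely many flexes. Consider the hyperplanes that meet the curve to order at least three at some point, or to order at least two at a puncture. They form a set of codimension at least two in the dual space. A general pencil of hyperplanes avoids this set and has no base point on the curve.
\end{proof}

Fix a generic pair, and let $f_1,f_2$ be holomorphic functions near $X$ in $\T$ with differentials $q_1,q_2$ at $X$. For $Z$ near $X$ the covectors $df_1,df_2$ are elements of $Q(Z)$ without a common zero. Their quotient is a meromorphic function
\[
\Phi_Z=df_1/df_2:Z\to\widehat\C
\]
which depends holomorphically on $Z$, and $\Phi_X=\varphi$. Each $s\in S$ continues holomorphically to a point $s(Z)$, which is a simple critical point of $\Phi_Z$ or a puncture of $Z$. We obtain holomorphic functions
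\[
\tau_s(Z)=\Phi_Z(s(Z)),\qquad s\in S.
\]
For each $s\in S$ the function $w_s=\varphi-\varphi(s)$ is a shift coordinate at $s$. Let $v_s$ be the initial tangent vector of its shift family.

\begin{theorem}
\label{traceid}
For every choice of $f_1$ and $f_2$,
\[
\sum_{s\in S}d\tau_s(v_s)=m.
\]
\end{theorem}

\begin{proof}
Choose disjoint discs $D_s$ for the shift coordinates $w_s$ and perform all the shifts at once. This defines a holomorphic map $\sigma$ from a neighborhood of $0$ in $\C^S$ to $\T$, with $\partial\sigma/\partial t_s=v_s$ at $0$. The surface $\sigma(t)$ carries a meromorphic function $\varphi^t$, equal to $\varphi$ outside the discs and to $\varphi(s)+h_{t_s}\circ w_s$ on $D_s$. In the other direction put $\tau(Z)=(\tau_s(Z)-\varphi(s))_{s\in S}$.

We claim that $\sigma(\tau(Z))=Z$ for $Z$ near $X$. This is the familiar fact that branch values give local coordinates on a Hurwitz space \cite{Ful}, and we recall the argument. Trivialize the universal curve smoothly near $X$, preserving the punctures. The map $\varphi$ is a local homeomorphism away from $S$. Hence on a neighborhood of the complement of the discs there is a unique map $\iota$ to $Z$, close to the identity, with $\Phi_Z\circ\iota=\varphi$. The curve $\iota(\partial D_s)$ bounds a disc $D_s'$ containing $s(Z)$. Let $t=\tau(Z)$. The maps $\varphi^t|D_s$ and $\Phi_Z|D_s'$ are proper maps onto the same round disc. Either both have degree two and the single branch value $\tau_s(Z)$, or both have degree one and send the puncture to $\tau_s(Z)$. So $\iota$ extends over the discs to a conformal map $\sigma(t)\to Z$ preserving the punctures. It respects the markings, since it is close to the identity outside the discs and each disc contains at most one puncture. This proves the claim.

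The differential $d\sigma\circ d\tau$ is therefore the identity of an $m$-dimensional space, and
\[
\sum_{s\in S}d\tau_s(v_s)=\tr(d\tau\circ d\sigma)=\tr(d\sigma\circ d\tau)=m.\qedhere
\]
\end{proof}

The terms of the sum are accelerations. For $s\in S$ put
\[
f_s=f_1-\varphi(s)f_2,\qquad q_s=q_1-\varphi(s)q_2=(\varphi-\varphi(s))\,q_2.
\]
By the first and third conditions on a generic pair, $q_2$ does not vanish at $s$ as a section of $L$. By the second condition, $s$ is then a free point of $q_s$.

\begin{lemma}
\label{second}
Let $X_t$ be the shift family of any shift coordinate at $s\in S$, and let $v$ be its initial tangent vector. Then $v$ is a nonzero multiple of $v_s$, $df_2(v)\ne0$, and at $t=0$
\[
\frac{d}{dt}f_s(X_t)=0,\qquad\frac{d^2}{dt^2}f_s(X_t)=d\tau_s(v)\,df_2(v).
\]
\end{lemma}

\begin{proof}
The first two statements follow from Lemma \ref{tangent}. Use the standard representatives of $X_t$ and the coordinates $(t,z)$ near $s$, and write $\Phi(t,z)$ for $\Phi_{X_t}$. Lemma \ref{tangent} applied to $df_1$ and $df_2$ gives $\frac{d}{dt}f_1(X_t)=\Phi(t,0)\frac{d}{dt}f_2(X_t)$. Thus
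\[
\frac{d}{dt}f_s(X_t)=\bigl(\Phi(t,0)-\varphi(s)\bigr)\frac{d}{dt}f_2(X_t).
\]
If $s$ is a puncture then $\Phi(t,0)=\tau_s(X_t)$. Otherwise $\Phi(t,\cdot)$ has its critical point at $z=O(t)$, and so $\Phi(t,0)=\tau_s(X_t)+O(t^2)$. In both cases the first factor is $t\,d\tau_s(v)+O(t^2)$, and the formulas follow.
\end{proof}

\begin{theorem}
\label{obstruct}
Let $m\ge2$ and let $\zeta$ be any holomorphic coordinate system centered at $X\in\T$. There are a linear function $f$ of $\zeta$, whose differential $q$ at $X$ has unit norm, and a free point $s$ of $q$, such that the flat shift family of $(q,s)$ satisfies
\[
\frac{d^2}{dt^2}f(X_t)\Big|_{t=0}\ne0.
\]
\end{theorem}

\begin{proof}
Take a generic pair and choose $f_1,f_2$ linear in $\zeta$. By Theorem \ref{traceid} there is $s\in S$ with $d\tau_s(v_s)\ne0$. Let $f=f_s/\int_X|q_s|$ and apply Lemma \ref{second} to the flat shift family.
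\end{proof}

The sphere with punctures $0,1,\infty,x,y$ illustrates the theorem. Here $S=P$, and the shift families lie in the fibers of the five maps that forget a puncture. In the coordinates $(x,y)$ four of the families of fibers consist of lines. The fifth consists of the conics on which $x(1-y)/y(1-x)$ is constant, and it accounts for the whole trace. This is Bol's web, which is classically known not to be linearizable \cite{Bol}. Theorem \ref{obstruct} is a counterpart of that fact for every surface.

\section{Weil-Petersson convexity in dimension one}
\label{one}

For $m=1$ there is no pencil and no obstruction. We show that in this case the WP connection makes every extremal length function convex. The proof rests on a variance bound for the hyperbolic metric.

Let $X=\C/(\mathbb Z+\omega\mathbb Z)$, punctured at $0$, with $\omega$ in the standard fundamental domain of the modular group, and put $\ell=\Im\omega$. Write the complete metric of curvature $-1$ on the punctured torus as $|dz|^2/u$. The harmonic Beltrami differentials on $X$ are the constant multiples of $u\,d\bar z/dz$. We write $\langle\,\cdot\,\rangle$ for the Euclidean mean over $X$.

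\begin{lemma}
\label{variance}
The function $u$ satisfies $\langle(u-\langle u\rangle)^2\rangle\le\frac12\langle u\rangle^2$.
\end{lemma}

\begin{proof}
The curvature equation reads $u(u_{xx}+u_{yy})-|\nabla u|^2=-2u$. At the cusp $u=O(|z|^2\log^2|z|)$ and $\nabla u$ is bounded. Integration by parts gives $\langle|\nabla u|^2\rangle=\langle u\rangle$. The first nonzero eigenvalue of the flat torus is $4\pi^2/\ell^2$, so
\[
\langle(u-\langle u\rangle)^2\rangle\le\frac{\ell^2}{4\pi^2}\langle u\rangle.
\]
The annulus $\{0<\Im z<\ell\}/\mathbb Z$ embeds in the punctured torus. By the Schwarz lemma $u\ge(\ell/\pi)^2\sin^2(\pi\Im z/\ell)$, and hence $\langle u\rangle\ge\ell^2/2\pi^2$. The two inequalities give the bound.
\end{proof}

\begin{theorem}
\label{dimone}
Let $m=1$ and $F\in\MF$. Along a WP geodesic $c$,
\[
\frac{d^2}{dr^2}\Ext_F(c(r))\ge2\,\|c'(r)\|^2\,\Ext_F(c(r)),
\]
where $\|\ \|$ is the Teichm\"uller norm. All Teichm\"uller balls are WP convex.
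\end{theorem}

\begin{proof}
The torus punctured at its four points of order dividing two is an unbranched covering of both a once punctured torus and a four punctured sphere. This identifies the two Teichm\"uller spaces with $m=1$. The identification preserves the Teichm\"uller metric and multiplies the WP metric and extremal lengths by constants. So it suffices to treat $X$ as above.

The constant Beltrami coefficients $\nu$, $|\nu|<1$, give a coordinate on $\T$ centered at $X$, in which the Teichm\"uller norm at $X$ is $|d\nu|$. Extremal length on a torus is squared length divided by area. Hence for some $\kappa$ of modulus one
\begin{equation}
\label{exttorus}
\frac{\Ext_F(X^\nu)}{\Ext_F(X)}=\frac{|1+\kappa\nu|^2}{1-|\nu|^2}=1+2\Re(\kappa\nu)+2|\nu|^2+O(|\nu|^3).
\end{equation}

By a theorem of Ahlfors \cite{Ahl} (see \cite{TZ} for punctured surfaces), a path $r\mapsto X^{r\mu}$ with $\mu$ harmonic has zero WP acceleration at $r=0$. We compute the coordinate $\nu(t)$ of $X^{tu}$ for small $t\in\C$. Let $\mathcal S=\partial_z\partial_{\bar z}^{-1}$ be the Beurling transform on the torus. It annihilates constants and is an $L^2$ isometry on functions of mean zero. The equation $a=t\,\mathcal S(u(1+a))$ has a solution $a=t\,\mathcal Su+O(t^2)$ in $L^2$, of mean zero. The form $(1+a)(dz+tu\,d\bar z)$ is then closed, and so is holomorphic on $X^{tu}$. It is cohomologous to $dz+t\langle u(1+a)\rangle\,d\bar z$. Therefore
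\[
\nu(t)=t\langle u\rangle+t^2\langle u\,\mathcal Su\rangle+O(t^3).
\]
By Lemma \ref{variance}, $|\langle u\,\mathcal Su\rangle|\le\langle(u-\langle u\rangle)^2\rangle\le\frac12\langle u\rangle^2$. Thus every WP geodesic through $X$ satisfies $|\nu''|\le|\nu'|^2$ at $X$. The second derivative of (\ref{exttorus}) along the geodesic is $2\Re(\kappa\nu'')+4|\nu'|^2\ge2|\nu'|^2$, as required. Finally by Theorem \ref{kerck} the function $e^{2d(\cdot,Y)}$ is a supremum of convex functions, and so balls are convex.
\end{proof}

\section{Failure of convexity for every connection}
\label{noncon}

We now combine Lemma \ref{flat} with Theorem \ref{obstruct}. The result for the Teichm\"uller distance comes first, and the results for extremal length, energy and balls are deduced from it.

Let $\nabla$ be a connection near $X$, let $s$ be a free point of a unit norm differential $q\in Q(X)$, and let $X_t$ be the flat shift family. For $|\lambda|=1$ consider the real path $r\mapsto X_{\lambda r}$. Define $\A(\lambda)\in\C$ to be the pairing of its covariant acceleration at $r=0$ with $q$.

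\begin{lemma}
\label{criterion}
Let $c$ be a geodesic with the initial point and velocity of the path $r\mapsto X_{\lambda r}$. For every $Y\ne X$ on the ray of $q$,
\[
d(c(r),Y)\le d(X,Y)+\tfrac12r^2\,\Re\A(\lambda)+o(r^2).
\]
\end{lemma}

\begin{proof}
Let $a$ be the covariant acceleration. By (\ref{taylor}) we have $c(r)-X_{\lambda r}=-\frac12r^2a+o(r^2)$ in holomorphic coordinates. Theorem \ref{earle} and the mean value theorem give
\[
d(c(r),Y)-d(X_{\lambda r},Y)=\tfrac12r^2\,\Re(a,q)+o(r^2).
\]
By Lemma \ref{flat}, $d(X_{\lambda r},Y)\le d(X,Y)+o(r^2)$.
\end{proof}

\begin{theorem}
\label{main}
Let $m\ge2$ and let $\nabla$ be a connection on a neighborhood of $X\in\T$. There are a unit norm differential $q\in Q(X)$, a free point $s$ of $q$, and $\lambda$ with $\Re\A(\lambda)<0$. Consequently there are a geodesic $c$ with $c(0)=X$ and a constant $\kappa>0$ such that for every $Y\neq X$ on the ray of $q$,
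\[
d(c(r),Y)\le d(X,Y)-\kappa r^2+o(r^2)\qquad\mbox{as }r\to0.
\]
\end{theorem}

\begin{proof}
Take holomorphic coordinates $\zeta$ centered at $X$. The real quadratic map $\Gamma:\C^m\to\C^m$ at $X$ decomposes by type, so that for $|\lambda|=1$
\[
\Gamma(\lambda v)=\lambda^2\,\Gamma^{2,0}(v)+\Gamma^{1,1}(v)+\bar\lambda^2\,\Gamma^{0,2}(v).
\]
The map $\Gamma^{2,0}$ is a holomorphic quadratic polynomial. Replacing $\zeta$ by $\zeta+\frac12\Gamma^{2,0}(\zeta)$, we may assume that $\Gamma^{2,0}=0$ at $X$.

Apply Theorem \ref{obstruct} in these coordinates to obtain $f,q$ and $s$. Write the flat shift family as $X_t=tv+\frac12t^2a+O(t^3)$, so that $f(a)\ne0$. Then
\[
\A(\lambda)=\lambda^2f(a)+f(\Gamma^{1,1}(v))+\bar\lambda^2f(\Gamma^{0,2}(v)).
\]
This trigonometric polynomial is not identically zero. Choose $\lambda$ with $\A(\lambda)\neq0$. Multiplying $q$ by $e^{i\theta}$ rotates the flat coordinate and so only rotates the parameter of the flat shift family. The chosen real path is still one of the paths of the family, and the pairing of its acceleration with the differential is multiplied by $e^{i\theta}$. For a suitable $\theta$ the pairing is negative. The inequality now follows from Lemma \ref{criterion}.
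\end{proof}

For a closed surface and $Y\in\T$, let $E_Y(Z)$ be the energy of the harmonic map from $Z$ to the hyperbolic surface $Y$ that respects the markings. We use the following result of Wolf \cite{Wolf}, see also \cite[Sec.~3.3]{MSS}. If $Y_k$ converges to the class of $F$ in the Thurston compactification, then there are positive constants $b_k$ with $b_kE_{Y_k}(Z)\to\Ext_F(Z)$ for every $Z\in\T$.

\begin{theorem}
\label{ext}
Let $m\ge2$ and let $\nabla$ be a connection on a nonempty open set $U\subset\T$.
\begin{enumerate}
\item There is a simple closed curve whose extremal length has a peak on a geodesic segment in $U$. In particular the extremal length functions are not all convexoidal on $U$.
\item If $n=0$, there is $Y\in\T$ such that $E_Y$ has a peak on a geodesic segment in $U$.
\item If $U=\T$ and $\nabla$ is $\Mod$-invariant, then $\Ext_F$ has a peak for every $F\in\MF$, and for $n=0$ the function $E_Y$ has a peak for every $Y\in\T$.
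\end{enumerate}
\end{theorem}

\begin{proof}
Choose $X\in U$ and take $q$ and $c$ from Theorem \ref{main}. Let $F_0$ be the vertical foliation of $q$ and let $Y_0\ne X$ be a point of the ray of $q$. Fix a small $r>0$ such that $c([-r,r])\subset U$ and $d(c(\pm r),Y_0)<d(X,Y_0)$. By Theorem \ref{kerck},
\[
\Ext_{F_0}(c(\pm r))\le e^{2d(c(\pm r),Y_0)}\Ext_{F_0}(Y_0)<e^{2d(X,Y_0)}\Ext_{F_0}(Y_0)=\Ext_{F_0}(X).
\]
The foliations whose extremal length has a peak on $c([-r,r])$ thus form a nonempty open set $W\subset\PMF$. This set contains simple closed curves, which proves the first statement. If $n=0$ and $Y_k$ converges to a point of $W$, then by Wolf's result $E_{Y_k}$ has a peak on the same segment for large $k$. This proves the second statement.

Every $\Mod$-orbit in $\PMF$ meets $W$. The accumulation set in $\PMF$ of an orbit in $\T$ is nonempty, closed and invariant, and so is all of $\PMF$. Hence for any $F$, or any $Y$, there is a mapping class $\gamma$ such that $\Ext_{\gamma F}$, or $E_{\gamma Y}$, has a peak on $c([-r,r])$. Then $\Ext_F$, or $E_Y$, has a peak on the image of the segment under $\gamma^{-1}$. For an invariant connection the image is a geodesic segment.
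\end{proof}

In Theorem \ref{main} the boundary point of the ball is prescribed. We next prescribe the center. Write $B(Y,R)$ for the open Teichm\"uller ball.

\begin{theorem}
\label{balls}
Let $m\ge2$ and let $\nabla$ be a connection on a neighborhood of $Y\in\T$. There is $R_0>0$ such that for every $0<R<R_0$ the ball $B(Y,R)$ is concave at some boundary point. If $\nabla$ is the Levi-Civita connection of a real analytic K\"ahler metric on $\T$, for example the WP metric, then the conclusion holds for all $R>0$ with at most finitely many exceptions in each bounded interval.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} at $Y$ to obtain $q$, $s$ and $\lambda$. For real $R$ let $A_R(x,y)=(e^{-R}x,e^Ry)$. Composing the flat coordinates of $q$ with $A_R$ gives a surface $Y^R$ and a unit norm differential $q^R$, for which $s$ is a free point. For $R>0$ the point $Y$ is on the ray of $q^R$, at distance $R$ from $Y^R$. Let $Y^R_t$ be the flat shift family of $(q^R,s)$ and let $\A_R$ be the associated function. By Lemma \ref{criterion}, the ball $B(Y,R)$ is concave at $Y^R$ whenever $\Re\A_R$ takes a negative value.

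We check that the data are real analytic in $R$. Put $t'=A_R^{-1}(t)$. The map $A_R\circ h_{t'}\circ A_R^{-1}$ is the identity near the boundary of $A_R(\Delta)$ and sends $0$ to $t$. So $Y^R_t$ is obtained from $Y$ by composing the flat coordinates with $A_R\circ h_{t'}$ on $D$ and with $A_R$ elsewhere. The corresponding Beltrami coefficient on $Y$ is a real analytic function of $(R,t)$ with values in $L^\infty$. Hence $(R,t)\mapsto Y^R_t$ is real analytic near each point $(R,0)$. Next, $Y^R=\Pi(\mu_R)$ for $\mu_R=-\tanh R\ \bar q/|q|$. The chain rule for Beltrami coefficients, applied in flat coordinates to the area preserving map $A_R$, gives
\[
\bigl(d\Pi_{\mu_R}(\nu),q^R\bigr)=\cosh^2R\ (\nu,q)
\]
for every Beltrami differential $\nu$ on $Y$. Since $\Pi$ is a holomorphic submersion, the covector $q^R$ is real analytic in $R$.

It follows that $\A_R(\lambda)$ is continuous in $R$. Since $\Re\A_0(\lambda)<0$, the first statement is proved. For a K\"ahler metric $\Gamma$ has type $(2,0)$ in holomorphic coordinates, and so $\A_R(\lambda')=\lambda'^2\A_R(1)$ for all $|\lambda'|=1$. Thus $\Re\A_R$ takes a negative value whenever $\A_R(1)\ne0$. For a real analytic metric the function $\A_R(1)$ is real analytic on the whole real line and is nonzero at $R=0$. It therefore has finitely many zeros in each bounded interval.
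\end{proof}

The results apply in particular to the flat connection of a coordinate chart. Kobayashi balls in a convex domain of $\C^m$ are convex sets \cite{Lem}, \cite[Sec.~2.3]{Aba}, and the Kobayashi distance of $\T$ is the Teichm\"uller distance \cite{Roy,Gar}. We obtain a local form of the theorem of Markovi\'c \cite{Mar}.

\begin{corollary}
\label{siu}
Let $m\ge2$. In every $C^2$ coordinate chart of $\T$, all sufficiently small Teichm\"uller balls about a given point are non convex. No nonempty open subset of $\T$ is isometric, by a $C^2$ diffeomorphism, to an open subset of a convex domain in $\C^m$ with its Kobayashi distance. In particular $\T$ is not biholomorphic to a convex domain.
\end{corollary}

\begin{proof}
The flat connection of a $C^2$ chart has continuous Christoffel symbols, and its geodesics are the line segments of the chart. The first statement is thus a case of Theorem \ref{balls}. An isometry as in the second statement would be a $C^2$ chart in which all small balls are convex. A biholomorphism onto a convex domain would be such an isometry.
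\end{proof}

\end{document}
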